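\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsthm,amsmath,amscd,framed}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cJ}{{\mathcal J}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\begin{frontmatter}
\title{The critical length for prescribing spectral measures of discrete Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $2\sqrt2$ is the critical length of an interval on which spectral measures of half-line discrete Schr\"odinger operators can be prescribed. On a shorter interval, every finite measure with almost everywhere positive density is the spectral measure of a finitely supported vector for some potential. On a longer one, a generic smooth positive density is not. The first statement comes from an existence and uniqueness theorem for the inverse problem near a potential of period four, and the second from a count of parameters.
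\end{abstract}
\end{frontmatter}

\section{Introduction}\label{secintro}

How much freedom is there in the spectral measure of a Schr\"odinger operator? For $-d^2/dx^2+V(x)$ the only restrictions are at high energies. By the Gelfand-Levitan theory \cite{GL,RemdB} the measure is arbitrary on any bounded interval, and Hur \cite{Hur1} proved that the Weyl-Titchmarsh $m$ functions of these operators are dense among all Herglotz functions.

The discrete operators $y_{n+1}+y_{n-1}+V_ny_n$ are much less understood. Their $m$ functions are not dense even among those of Jacobi operators, which Hur \cite{Hur2} offered as an explanation for the lack of an inverse spectral theory. Strong global restrictions are known: if the spectrum lies in $[-2,2]$, for example, then it is purely absolutely continuous \cite{DK}. The description of the possible spectral measures is recorded as an open problem in \cite{DF}. The difficulty is that every off-diagonal Jacobi coefficient has to equal $1$, and these are infinitely many nonlinear equations for the measure.

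In this paper we find out on which intervals the local freedom of the continuous theory survives. It does when the length is less than $2\sqrt2$, and it does not when the length is greater. The number has a simple explanation. An interval that contains $kn$ eigenvalues of the truncation to $n$ sites carries $2kn$ spectral data, namely their positions and weights. There are only $n$ values of the potential, so one needs $k\le 1/2$. By the inequality of Deift and Simon \cite{DS}, an interval of absolutely continuous spectrum that holds a fraction $k$ of the states has length at most $4\sin(\pi k/2)$. We turn this count into a proof that is valid for all real potentials.

The harder task is to reach this bound. There are three ingredients. The first is the periodic potential $0,\lambda,0,-\lambda,\dots$, whose middle band holds exactly half of the states and has length close to $2\sqrt2$ for small $\lambda$. We solve its linearized inverse problem explicitly. The second is a Jacobi operator that carries the desired measure and is almost reflectionless. The third is the group of Toda flows, which moves this operator without changing how far it is from being reflectionless. A fixed point theorem then selects a potential and a sequence of Toda flows at the same time, so that the two sequences of transfer matrices are conjugate for all energies in the band. The box summarizes the construction.

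\begin{framed}
\begin{center}\small
$\begin{CD}
\textbf{Measure on the middle band} @>\textrm{?}>> \textbf{Potential}\\
@VVV @AA\textrm{conjugacy}A\\
\textbf{Jacobi operator} @>\textrm{shifts and}>\textrm{Toda flows}> \textbf{Transfer matrices}
\end{CD}$
\end{center}
\end{framed}

Several ideas are borrowed. Closed gaps of discrete Schr\"odinger operators, such as the one inside our middle band, are studied in \cite{VdB}. The stability of almost reflectionless operators belongs to the Denisov-Rakhmanov theory \cite{Den,Remac}, and its relation to Toda flows is due to Remling \cite{Remrefl,RemToda}; flows with nonpolynomial generators appear in \cite{OR}. At a single energy, conjugating a cocycle into Schr\"odinger form is a device of \cite{ABD}. Our count is modeled on Landau's density conditions \cite{Lan}.

The plan is as follows. Section \ref{secpre} fixes notation and Section \ref{secmain} states the results. Section \ref{seclin} treats the potential of period four, and Section \ref{secrefl} the almost reflectionless operators, with the computations for Toda flows deferred to Appendix A. The two theorems are proved in Sections \ref{secinv} and \ref{secpf}.

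\section{Preliminaries}\label{secpre}
\subsection{Discrete Schr\"odinger operators and their $m$ functions}
For any real sequence $V=(V_n)_{n\ge1}$, bounded or not, let $S_V$ be the self-adjoint operator
\[
(S_Vy)_n=y_{n+1}+y_{n-1}+V_ny_n,\qquad y_0=0,
\]
on $\ell^2(\N)$. Write $\mu_{V,f}$ for the spectral measure of a vector $f$, and $\mu_V=\mu_{V,\delta_1}$. The finitely supported vectors are exactly the vectors $f=p(S_V)\delta_1$ with $p$ a polynomial, and then $\mu_{V,f}=|p|^2\mu_V$. For a finite measure $\mu$, let $\|\mu\|$ be its total variation and $m_\mu(z)=\int(t-z)^{-1}d\mu(t)$. The $m$ function of $V$ is $m_V=m_{\mu_V}$.

For $z$ outside the spectrum, the Weyl solution is $\psi=-(S_V-z)^{-1}\delta_1$, extended by $\psi_0=1$. It satisfies
\begin{equation}\label{weyl}
m_V=-\psi_1,\qquad \frac{\partial m_V}{\partial V_n}=-\psi_n^2,
\end{equation}
and $m_{V,n}=-\psi_{n+1}/\psi_n$ is the $m$ function of $(V_{n+1},V_{n+2},\dots)$.

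\subsection{Jacobi operators and reflection coefficients}
A Jacobi operator acts on $\ell^2(\Z)$ by $(Jy)_n=a_ny_{n+1}+a_{n-1}y_{n-1}+b_ny_n$, with bounded $a_n>0$ and $b_n\in\R$. The free operator $J_{\rm free}$ has $a_n=1$, $b_n=0$. If $Jy=uy$, then the vectors $\Psi_n=(-y_{n+1},a_ny_n)^t$ satisfy
\[
\Psi_n=T(a_n,b_n;u)\Psi_{n-1},\qquad T(a,b;u)=\frac1a\begin{pmatrix}u-b&1\\-a^2&0\end{pmatrix}.
\]
The same matrices, with $a=1$, serve for $S_V$. We denote the action of a matrix as a linear fractional transformation by a dot.

For $u$ in the upper half plane $\C^+$, put $m_\pm(J)=-y_1/(a_0y_0)$, where $y$ is the solution that is square summable at $\pm\infty$. Then $m_+$ is the $m$ function of the restriction of $J$ to $\N$. Both $m_+$ and $-m_-$ are Herglotz functions, and
\begin{equation}\label{green}
\langle\delta_0,(J-u)^{-1}\delta_0\rangle=-\frac1{a_0^2(m_+-m_-)}.
\end{equation}
The boundary values define, almost everywhere on $\R$, the reflection coefficient
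\[
r_J=\frac{|m_+-\overline{m_-}|}{|m_+-m_-|}\in[0,1].
\]
It is unchanged if the same matrix from $SL(2,\R)$ acts on $m_+$ and $m_-$. In particular it is invariant under shifts of $J$. See \cite{Teschl} for the background.

\section{Main result}\label{secmain}
For a compact interval $I$ of length $|I|>0$, let $\mathcal P(I)$ be the complete metric space of probability measures on $I$ with the total variation distance. Let $\mathcal S(I)\subset\mathcal P(I)$ consist of the normalized restrictions $\mu_V|_I/\mu_V(I)$, where $V$ runs over all real potentials with $\mu_V(I)>0$.

\begin{Theorem}\label{Main}
(a) If $|I|<2\sqrt2$, then $\mathcal S(I)$ has nonempty interior. Moreover, every finite positive measure $\nu$ on $I$ with $d\nu/dx>0$ almost everywhere equals $\mu_{V,f}|_I$ for some bounded $V$ and some finitely supported $f$.

(b) If $|I|>2\sqrt2$, then $\mathcal S(I)$ is of first category. Moreover, for a dense $G_\delta$ set of strictly positive $w\in C^\infty(I)$, there are no real $V$ and finitely supported $f$ with $\mu_{V,f}|_I=w\,dx$.
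\end{Theorem}

In (a) the singular part of $\nu$ is arbitrary, and $V$ can be taken uniformly as close to a constant as we wish. This part follows from an inverse spectral theorem near the potential
\[
W=(0,\lambda,0,-\lambda,0,\lambda,0,-\lambda,\dots),\qquad\lambda>0.
\]
Let $E\in(0,\sqrt2)$ solve $E^2+\lambda E=2$, so that $E\to\sqrt2$ as $\lambda\to0$. The spectrum of $S_W$ consists of the middle band $I_\lambda=[-E,E]$ and the outer bands $\pm[2/E,\sqrt{4+\lambda^2}]$. Put $\nu_\lambda=\mu_W|_{I_\lambda}$.

\begin{Theorem}\label{Inverse}
Fix $\lambda>0$. The following hold for every sufficiently small $\delta>0$.

(i) There is $\epsilon>0$ such that for every positive measure $\nu$ on $I_\lambda$ with $\|\nu-\nu_\lambda\|<\epsilon$ there are $c>0$ and a potential with $\|V-W\|_\infty\le\delta$ for which $\mu_V=c\nu$ on $[-\sqrt2,\sqrt2]$.

(ii) If $\|V-W\|_\infty\le\delta$, $\|V'-W\|_\infty\le\delta$, and $\mu_V,\mu_{V'}$ are proportional on $[-\sqrt2,\sqrt2]$, then $V=V'$.
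\end{Theorem}

So, near $W$, the middle half of the spectral measure is a free parameter, and it determines both the other half and the potential.

Remark. The zero potential cannot replace $W$. Since $\mu_{-V}$ is the mirror image of $\mu_V$, the first variation of $\mu_V$ at $V=0$ is odd, and the linearized problem is unsolvable on every interval around $0$. Note also the limits of Theorem \ref{Main}. It does not decide the case $|I|=2\sqrt2$, and it is not a characterization of the measures $\mu_V$ on the whole real line.

\section{A potential of period four}\label{seclin}
From now until Section \ref{secpf}, $\lambda$ is fixed and constants $C$ may depend on it. The transfer matrix of $W$ over one period has trace $2-z^2(4+\lambda^2-z^2)$, which gives the bands listed above. The Dirichlet eigenvalues on $\{1,2,3\}$ are $0,-E,2/E$, so $S_W$ has no eigenvalues in the gaps. Put
\begin{gather*}
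A=z^2-\lambda z-2=(z+E)(z-2/E),\qquad \omega=\sqrt{4+\lambda^2-z^2},\\
u=z\omega=\xi+\xi^{-1},\qquad \eta=-\xi^2.
\end{gather*}
The odd map $z\mapsto u$ has positive derivative on $I_\lambda$ and sends it onto $[-2,2]$. We thus regard functions of $z$ near $I_\lambda$ as functions of $u$, or of $\xi$ near the unit circle. Note that
\[
A(z)A(-z)=4-u^2=(1+\eta)^2/\eta,\qquad (1-\eta)/z=\omega\xi .
\]
By substitution, the Weyl solution of $W$ for $|\xi|<1$ is
\[
\psi_0=1,\quad\psi_2=\frac{1+\eta}A,\quad\psi_{n+4}=\eta\psi_n,\quad\psi_{2l+1}=\frac{\psi_{2l}+\psi_{2l+2}}z .
\]
It follows that $Am_W=\lambda-z+\omega\xi$ and
\begin{equation}\label{squares}
A\psi_{2l}^2=\eta^l\big(z^2-2-(-1)^l\lambda z\big),\quad
A\psi_{2l+1}^2=\eta^l\big(1+\eta-(-1)^l\lambda\omega\xi\big).
\end{equation}
The functions $\alpha=-\omega(u+2)/A$ and $\beta=(\lambda-z-\omega)/A$ are real analytic on $I_\lambda$, with $\alpha>0$, and
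\begin{equation}\label{gauge}
m_W=\alpha\,\frac{-\xi}{1+\xi}+\beta=\Gamma\cdot(-\xi),\qquad
\Gamma=\begin{pmatrix}\alpha-\beta&\beta\\-1&1\end{pmatrix}.
\end{equation}
Here $-\xi=m_+(J_{\rm free})$, while $-\xi/(1+\xi)=m_{\sigma_0}(u)$ for the probability measure $d\sigma_0=\frac1{2\pi}\sqrt{(2-u)/(2+u)}\,du$ on $[-2,2]$. In particular $\nu_\lambda$ is equivalent to Lebesgue measure on $I_\lambda$.

Let $F=T(1,0;u)$ and $e=(-\xi,1)^t$. Then $Fe=\xi e$ and $\Gamma e=(1+\xi)(m_W,1)^t$. Using the eigenvectors $e(\xi)$ and $e(1/\xi)$, we get
\begin{equation}\label{conj0}
-\Gamma^{-1}T(1,W_4;z)\cdots T(1,W_1;z)\Gamma=F^2 .
\end{equation}

We need three spaces of Laurent series $f=\sum f_j\xi^j$ with real coefficients. For $R>1$, let $\cB$ be the Banach algebra with norm $\sum|f_j|R^{|j|}$, and let $\cA$ be its subalgebra of series with $f_j=f_{-j}$. The elements of $\cA$ are analytic functions of $u$ in the ellipse $\Omega=\{\xi+\xi^{-1}:R^{-1}<|\xi|<R\}$. For $R^{-1}<\rho\le1$, let $\cG_\rho$ have the norm
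\[
\sup_{j\ge0}\rho^j|f_j|+\sum_{j<0}|f_j|R^{|j|}.
\]
Multiplication by $\xi^j$ has norm at most $CR^{|j|}$ on $\cG_\rho$, so $\cB$ acts boundedly on $\cG_\rho$. For $t=\tau+\tau^{-1}$ and $j\ge1$ we have
\begin{equation}\label{divdiff}
\frac{\xi^j+\xi^{-j}-\tau^j-\tau^{-j}}{u-t}=\sum_{|i|<j}\frac{\tau^{j-|i|}-\tau^{|i|-j}}{\tau-\tau^{-1}}\,\xi^i .
\end{equation}
Hence $q\mapsto(q(u)-q(t))/(u-t)$ is bounded in the norm of $\cA$, locally uniformly in $t\in\Omega$. Similarly $f\mapsto(f(\xi)-f(\xi^{-1}))/(\xi-\xi^{-1})$ is bounded, so $\cB=\cA\oplus\xi\cA$ with bounded projections. Closed balls in these spaces are compact for \textit{coefficientwise} convergence, which on bounded sets is locally uniform convergence in the corresponding open annulus.

An even series in $\xi$ will be viewed as a series in $\eta$, and then $f^*(\eta)=f(-\eta)$. Put $s=z^2=(2-\eta-\eta^{-1})/\omega^2$. As a function of $\eta$, it satisfies $s(1)=0$, $s(-1)=E^2$, and $0\le s\le E^2$ on the unit circle. Define
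\[
\chi=\frac{s^*}{1+\eta}=\frac{1+\eta^{-1}}{(\omega^*)^2},\qquad \Delta=2-s+s^* .
\]
The decisive fact is that $\Delta\ge2-E^2>0$ on the unit circle. We now fix $R$ so close to $1$ that $u\mapsto z$ is injective with $|z|<\sqrt2$ near $\overline\Omega$, and that $\omega^{\pm1},\alpha^{\pm1},\beta,\chi,\Delta^{\pm1}$ are analytic near $R^{-1}\le|\xi|\le R$.

By (\ref{weyl}), the next proposition solves the linearized inverse problem.

\begin{Proposition}\label{Linear}
For every $G\in\cG_\rho$ there are unique $t\in\R$, $\phi\in\cA$ and real $(v_n)_{n\ge1}$ with $\sup\rho^n|v_n|<\infty$ such that
\begin{equation}\label{lin}
A\Big(\sum_{n\ge1}v_n\psi_n^2+t\,m_W+\phi\Big)=G .
\end{equation}
They satisfy $\sup\rho^n|v_n|+|t|+\|\phi\|\le C_\rho\|G\|$. The solution map is linear, and it is coefficientwise continuous on bounded sets.
\end{Proposition}

\begin{proof}
We first show that there is exactly one $v$ for which $\Theta=A\sum v_n\psi_n^2-G$ belongs to $\cA$. Put $P=\sum_{l\ge1}v_{2l}\eta^l$ and $Q=\sum_{l\ge0}v_{2l+1}\eta^l$, and split $G$ into even and odd parts as $G=G_1-\lambda\omega\xi G_2^*$. By (\ref{squares}), $\Theta=\Theta_1-\lambda\omega\xi\Theta_2^*$, where
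\[
\Theta_1=(s-2)P+(1+\eta)Q-G_1,\qquad\Theta_2=\chi P+Q-G_2 .
\]
Call a series $\sum f_l\eta^l$ \textit{symmetric} if $f_l=f_{-l}$, and \textit{half-symmetric} if $f_l=f_{-1-l}$. Thus $s,\omega,\Delta$ are symmetric and $\chi$ is half-symmetric. We have $\Theta\in\cA$ if and only if $\Theta_1$ is symmetric and $\Theta_2$ is half-symmetric. Set
\[
H=\big((1+\eta)G_2-G_1\big)/\Delta,\qquad K=G_2-\chi P .
\]
Then $(1+\eta)\Theta_2-\Theta_1=\Delta(P-H)$ and $\Theta_2=Q-K$. So the condition is that $P-H$ be symmetric and $Q-K$ half-symmetric. Its only solution is $P=H-\Sigma H$, $Q=K-\Sigma'K$, where
\[
\Sigma H=H_0+\sum_{l\ge1}H_{-l}(\eta^l+\eta^{-l}),\qquad
\Sigma'K=\sum_{l\ge1}K_{-l}(\eta^{l-1}+\eta^{-l}).
\]
This defines bounded linear maps $G\mapsto v[G]$ and $G\mapsto\Theta[G]\in\cA$. Since $\chi\Sigma H$ is half-symmetric, we also have
\begin{equation}\label{theta}
\Theta_2=-\Sigma'(G_2-\chi H)-\chi\Sigma H,\qquad\Theta_1=(1+\eta)\Theta_2+\Delta\Sigma H .
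\end{equation}

Equation (\ref{lin}) now says that $v=v[G-tAm_W]$ and $A\phi=-\Theta[G-tAm_W]$. Let $\ell(G)$ be the value of $\Theta[G]$ at $\xi=-1$, where $z=-E$, $\eta=-1$ and $\omega=2/E$. As $A/(u+2)$ is invertible in $\cA$, we can solve for $\phi$ precisely when $\ell(G)=t\,\ell(Am_W)$. It remains to show that $\ell(Am_W)\ne0$.

Since $\lambda-z\in\cA$, we have $\ell(\lambda-z)=-(\lambda+E)=-2/E$. Next take $G=-\lambda\omega\xi$, so that $G_1=0$ and $G_2=1$. With the symmetric series $f=1/\Delta$ and $g=(2-s)/\Delta$, we have $H=(1+\eta)f$ and $G_2-\chi H=g$. Therefore
\[
\Sigma H(-1)-\Sigma H(1)=-4\sum_{l\ge1}f_l=2\big(f_0-f(1)\big),\qquad\Sigma'g(1)=g(1)-g_0 .
\]
Insert $\Delta(-1)=\lambda E$, $\Delta(1)=2+E^2$ and $\chi(1)=E^2/2$ into (\ref{theta}). The result is
\[
\ell(-\lambda\omega\xi)=\Theta_1(-1)+\frac{2\lambda}E\Theta_2(1)=\frac{2\lambda}E\big(E^2f_0+g_0-1\big).
\]
Hence $\ell(Am_W)=-\frac2E(E^2f_0+g_0)$. This is negative, because $f_0$ and $g_0$ are averages of positive functions over the circle. All the operations used are bounded, and coefficientwise continuous on bounded sets.
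\end{proof}

\section{Almost reflectionless Jacobi operators}\label{secrefl}
For $0<\epsilon<1$, let $\cJ_\epsilon$ be the shift invariant set of Jacobi operators with $\|J\|\le2+\epsilon$ and $\int_{-2}^2r_J\le\epsilon$.

\begin{Lemma}\label{Stable}
If $J\in\cJ_\epsilon$, then $\|J-J_{\rm free}\|\le C\sqrt\epsilon$.
\end{Lemma}
\begin{proof}
Let $g$ be the function (\ref{green}). Since $|\Re(m_+-m_-)|\le|m_+-\overline{m_-}|$, we have $|\cos\arg g|\le r_J$ almost everywhere. Also $\arg g_{\rm free}=\pi/2$ on $(-2,2)$. So $\arg g-\arg g_{\rm free}$ is supported in $[-2-\epsilon,2+\epsilon]$ and has $L^1$ norm $O(\epsilon)$. Its Cauchy transform is $\pi\log(g/g_{\rm free})$. Expanding at infinity and shifting, we find that $\langle\delta_n,J^k\delta_n\rangle$ equals $0,2,6$ for $k=1,2,4$, up to $O(\epsilon)$ and uniformly in $n$. Up to such errors, then, $b_n=0$, $a_n^2+a_{n-1}^2=2$, and
\[
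a_n^2a_{n+1}^2+a_{n-1}^2a_{n-2}^2=2 .
\]
The second relation gives $a_{n+1}^2=a_{n-1}^2+O(\epsilon)$, and the third then gives $a_n^2a_{n-1}^2=1+O(\epsilon)$. Thus $a_n=1+O(\sqrt\epsilon)$.
\end{proof}

\begin{Lemma}\label{Start}
Given $\epsilon$, for every probability measure $\sigma$ on $[-2,2]$ with $\|\sigma-\sigma_0\|$ small enough there is $J\in\cJ_\epsilon$ with $\Gamma\cdot m_+(J)=\alpha m_\sigma(u)+\beta$.
\end{Lemma}
\begin{proof}
For $n\ge1$ take the Jacobi coefficients of $\sigma$, with $b_1$ increased by $1$, and for $n\le0$ take $a_n=1$, $b_n=0$. Then $m_+=m_\sigma/(1+m_\sigma)$, which is the required identity, and $m_-=-1/\xi$. The spectrum outside $[-2,2]$ consists of eigenvalues, at which $m_+=m_-$. As $\sigma\to\sigma_0$, we have $m_+\to-\xi$ uniformly for $|u|\ge2+\epsilon$, so eventually there are no eigenvalues in that set. By the weak type $(1,1)$ inequality for Cauchy transforms, $m_+\to-\xi=\overline{m_-}$ in measure on $(-2,2)$. Hence $\int_{-2}^2r_J\to0$.
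\end{proof}

Put $N=F-F^{-1}=\big(\begin{smallmatrix}u&2\\-2&-u\end{smallmatrix}\big)$. The matrices $e^{hN}$ commute with $F$, and for $u\in(-2,2)$ they are conjugate to rotations by an angle that depends on the energy. A change of potential produces such rotations, and they accumulate along the half line. The next proposition lets the Jacobi operator follow them.

\begin{Proposition}\label{Toda}
Let $\epsilon$ be small. To each $J\in\cJ_\epsilon$ and $h\in\cA$ with $\|h\|\le1$ one can assign $J^h\in\cJ_\epsilon$ and $L=L(h,J)\in SL(2,\cA)$ such that
\[
m_\pm(J^h)=L\cdot m_\pm(J)\ \textrm{ on }\Omega\cap\C^+,\qquad\|L-F^2e^{hN}\|\le C\sqrt\epsilon .
\]
The map $(h,J)\mapsto(L,J^h)$ is continuous, for coefficientwise convergence of $h,L$ and norm convergence of $J,J^h$.
\end{Proposition}

The operator $J^h$ is obtained from $J$ by a Toda flow followed by two shifts. The proof is in Appendix A.

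\section{Proof of Theorem \ref{Inverse}}\label{secinv}
Let $\mathbb X$ be the space of bounded families
\[
X=\big((v_n)_{n\ge1},\,t,\,\phi,\,(Y_k)_{k\ge1},\,(h_k)_{k\ge0}\big)
\]
with the supremum norm, where $v_n,t\in\R$, $\phi,h_k\in\cA$, and the $Y_k$ are traceless $2\times2$ matrices over $\cA$. Given $X$, put $V=W+v$ and
\begin{gather*}
Y_0=\Gamma^{-1}\begin{pmatrix}t/2&\phi\\0&-t/2\end{pmatrix}\Gamma,\\
M_k=-\Gamma^{-1}T(1,V_{4k+4};z)\cdots T(1,V_{4k+1};z)\Gamma .
\end{gather*}
By (\ref{conj0}), $M_k=F^2(1+D_k)+O(\|X\|^2)$ for $\|X\|\le1$, with $D_k$ traceless and linear in $v$. Define
\[
(\Lambda X)_k=D_k+Y_k-F^{-2}Y_{k+1}F^2-h_kN,\qquad k\ge0 .
\]

\begin{Lemma}\label{Right}
As a map from $\mathbb X$ to the bounded sequences of traceless matrices over $\cA$, the operator $\Lambda$ has a bounded linear right inverse $\Lambda'$, which is coefficientwise continuous on bounded sets.
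\end{Lemma}
\begin{proof}
For $Y=\big(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\big)$ put $\widehat Y=\det(Ye,e)=b-2a\xi-c\xi^2$. Since $\cB=\cA\oplus\xi\cA$ and $\xi^2=u\xi-1$, the map $Y\mapsto\widehat Y$ has kernel $\cA N$, and it is an isomorphism from the upper triangular $Y$ onto $\cB$. Replacing $Y$ by $F^{-2}YF^2$ multiplies $\widehat Y$ by $\xi^4$. From $\Gamma e=(1+\xi)(m_W,1)^t$ and $(1+\xi)^2/\det\Gamma=-\xi A/\omega$ we obtain
\[
\widehat Y_0=-\frac{\xi A}\omega(t\,m_W+\phi),\qquad
\widehat D_k=-\frac{\xi A}\omega\sum_{j=1}^4v_{4k+j}\psi_j^2 .
\]
The second formula uses $\det(\partial_bT(1,W_j;z)\Psi_{j-1},\Psi_j)=\psi_j^2$.

Let $(Z_k)$ be given, with $\sup\|Z_k\|\le1$. Summing geometric series shows that $G=-\omega\xi^{-1}\sum_k\xi^{4k}\widehat Z_k$ has norm at most $C$ in $\cG_1$. Take $v,t,\phi$ from Proposition \ref{Linear}, and put $f_k=\widehat Z_k-\widehat D_k$ and $y_0=\widehat Y_0$. As $\psi_{n+4}^2=\xi^4\psi_n^2$, equation (\ref{lin}) reads $y_0=\sum\xi^{4l}f_l$. The solution of $y_k-\xi^4y_{k+1}=f_k$ therefore has two expressions,
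\begin{equation}\label{two}
y_k=\sum_{l\ge k}\xi^{4(l-k)}f_l=\xi^{-4k}y_0-\sum_{l<k}\xi^{4(l-k)}f_l .
\end{equation}
The first bounds $\sum_j|y_{k,j}|R^{-j}$ and the second bounds $\sum_j|y_{k,j}|R^{j}$, both uniformly in $k$. Hence $(y_k)$ is bounded in $\cB$. For $k\ge1$ let $Y_k$ be upper triangular with $\widehat Y_k=y_k$. Then $D_k+Y_k-F^{-2}Y_{k+1}F^2-Z_k$ lies in $\cA N$, and this defines $h_k$. Each step is coefficientwise continuous on bounded sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Inverse}(i)]
Let $\sigma$ be the image of $(u'/\alpha)\nu$ under $z\mapsto u$, normalized to have mass one. By (\ref{gauge}), $\nu_\lambda$ corresponds to $\sigma_0$, so $\|\sigma-\sigma_0\|\le C\|\nu-\nu_\lambda\|$. If the latter is small enough, Lemma \ref{Start} provides $J_0\in\cJ_{\delta^4}$ with $\Gamma\cdot m_+(J_0)=\alpha m_\sigma(u)+\beta$.

For $\|X\|\le\delta$ define inductively $J_{k+1}=(J_k)^{h_k}$ and $L_k=L(h_k,J_k)$. All $J_k$ belong to $\cJ_{\delta^4}$, so $L_k=F^2e^{h_kN}+O(\delta^2)$ \textit{uniformly in $k$}. The traceless matrices
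\[
\Phi(X)_k=\log\big(L_k^{-1}e^{-Y_{k+1}}M_ke^{Y_k}\big)
\]
therefore satisfy $\|\Phi(X)-\Lambda X\|\le C\delta^2$. For small $\delta$, the map
\[
X\mapsto\Lambda'\big(\Lambda X-\Phi(X)\big)
\]
sends the ball $\|X\|\le\delta$ into itself. For coefficientwise convergence this ball is a compact convex subset of a countable product of lines. The map is continuous in that topology by Proposition \ref{Toda} and Lemma \ref{Right}, since each $\Phi(X)_k$ involves only finitely many components of $X$. The Schauder-Tychonoff theorem gives a fixed point. Applying $\Lambda$, we see that $\Phi(X)=0$, that is,
\begin{equation}\label{conj}
M_ke^{Y_k}=e^{Y_{k+1}}L_k,\qquad k\ge0 .
\end{equation}

It remains to identify the spectral measure of $V=W+v$. Put $w_k=\Gamma e^{Y_k}\cdot m_+(J_k)$, and let $y$ solve $y_{n+1}+y_{n-1}+V_ny_n=zy_n$ with $y_0=1$, $y_1=-w_0$. By (\ref{conj}), $-y_{4k+1}/y_{4k}=w_k$. On a fixed closed disk in $\Omega\cap\C^+$, Lemma \ref{Stable} and (\ref{gauge}) give $w_k=m_W+O(\delta)$. So $\Im w_k>0$ there for all $k$, and summation by parts yields
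\[
\Im z\sum_{n=1}^{4k}|y_n|^2=\Im w_0-|y_{4k}|^2\Im w_k\le\Im w_0 .
\]
Thus $y$ is the Weyl solution and $m_V=w_0$. By the form of $Y_0$, the difference $m_V-e^t\alpha m_\sigma(u)$ continues analytically to $\Omega$. For $x\in I_\lambda$ the function
\[
\frac{\alpha(z)u'(x)}{\alpha(x)(u(x)-u(z))}-\frac1{x-z}
\]
is analytic there as well. Hence so is $m_V-c\,m_\nu$ for some $c>0$, and $\mu_V=c\nu$ on a fixed neighborhood of $I_\lambda$. For small $\delta$, $S_V$ has no spectrum in the rest of $[-\sqrt2,\sqrt2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Inverse}(ii)]
Fix $R^{-1}<\rho<\rho'<1$ and put $\|f\|_*=\sum|f_j|(R^{-j}+\rho'^{\,j})$. This norm is submultiplicative. It is dominated by the supremum over a slightly larger annulus than $R^{-1}\le|\xi|\le\rho'$, on which $z$ stays away from the spectrum of $S_W$. On that annulus $m_{V,4k}$ and $m_{V',4k}$ equal $m_W+O(\delta)$, uniformly in $k$.

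Put $v=V-V'$ and $y_k=m_{V,4k}-m_{V',4k}$. The transfer matrices express $m_{V,4k}$ as a function of $m_{V,4k+4}$ and $V_{4k+1},\dots,V_{4k+4}$. This function is analytic near the values belonging to $W$, where its partial derivatives are $\eta^2=\xi^4$ and $-\psi_1^2,\dots,-\psi_4^2$. Consequently
\begin{gather*}
y_k-\xi^4y_{k+1}=f_k:=-\sum_{j=1}^4v_{4k+j}\psi_j^2+g_k,\\
\|g_k\|_*\le C\delta\Big(\|y_{k+1}\|_*+\sum_{j=1}^4|v_{4k+j}|\Big).
\end{gather*}
The $y_k$ are bounded, so (\ref{two}) holds. By assumption $\mu_V=(1+t)\mu_{V'}$ on $[-\sqrt2,\sqrt2]$ for some $t$, whence $y_0=t\,m_{V'}+\phi$ with $\phi\in\cA$. Thus $(v,t,\phi)$ solves (\ref{lin}) with
\[
G=A\Big(\sum_k\xi^{4k}g_k+t(m_W-m_{V'})\Big).
\]
Consider the finite number
\[
B=|t|+\sup_n\rho^n|v_n|+\sup_k\rho^{4k}\|y_k\|_* .
\]
We have $\rho^{4k}\|g_k\|_*\le C\delta B$. Since $R^{-1}<\rho<\rho'$, summing geometric series gives $\|G\|\le C\delta B$ in $\cG_\rho$. By Proposition \ref{Linear}, the quantities $\rho^n|v_n|$, $|t|$ and $\|\phi\|$ are at most $C\delta B$, and then so are $\|y_0\|_*$ and $\rho^{4k}\|f_k\|_*$. Use the first expression in (\ref{two}) for the weight $R^{-j}$ and the second for the weight $\rho'^{\,j}$. This gives $\rho^{4k}\|y_k\|_*\le C\delta B$. Altogether $B\le C\delta B$, so $B=0$ when $\delta$ is small.
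\end{proof}

\section{Proof of Theorem \ref{Main}}\label{secpf}
\begin{proof}[Proof of Theorem \ref{Main}(a)]
Adding a constant to the potential, we may assume that $I$ is centered at $0$. Choose $\lambda$ so small that $I\subset I_\lambda$. Any positive measure on $I$ within $\epsilon$ of $\nu_\lambda|_I$ can be extended by $\nu_\lambda$ to $I_\lambda$. By Theorem \ref{Inverse} it is proportional to some $\mu_V|_I$, which proves the first claim.

If $d\nu/dx>0$ almost everywhere, then $\nu_\lambda|_I=g\nu$ with $0\le g\in L^1(\nu)$. Approximate $g$ in $L^1(\nu)$ by a strictly positive continuous function, and the latter uniformly by $p^{-2}$, where $p$ is a polynomial that is positive on $I$. Then $\mu_V|_I=cp^{-2}\nu$ for some bounded $V$, and $f=c^{-1/2}p(S_V)\delta_1$ is the required vector.
\end{proof}

For part (b) we must know how finely $V_1,\dots,V_n$ determine $\mu_V$. Let $\tilde V$ be the $n$-periodic extension of these values, and let $\mathcal N$ be its density of states measure. For $z=x+iy\in\C^+$ put
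\[
\gamma(z)+i\theta(z)=\int\log(z-t)\,d\mathcal N(t),\qquad0<\theta<\pi .
\]
By the Thouless formula \cite{Teschl}, the Weyl solution of $\tilde V$ satisfies $|\tilde\psi_n|=e^{-n\gamma}$. In particular $\gamma$ is a positive harmonic function. Therefore $|\nabla\gamma|\le\gamma/y$, and $\gamma/y$ is nonincreasing in $y$.

\begin{Lemma}\label{Depend}
Let $x\in I$ and $0<y\le1$. If $V$ and $V'$ agree on $\{1,\dots,n\}$, then
\begin{equation}\label{tail}
|m_V(z)-m_{V'}(z)|\le12y^{-3}e^{-2n\gamma(z)} .
\end{equation}
If they agree outside $\{1,\dots,n\}$, then
\begin{equation}\label{lip}
|m_V(z)-m_{V'}(z)|\le C_Iy^{-2}\sum_{j\le n}|\arctan V_j-\arctan V_j'| .
\end{equation}
\end{Lemma}
\begin{proof}
Let $\psi$ be the Weyl solution of $V$, and let $p$ be the solution with $p_0=0$, $p_1=1$. Constancy of Wronskians gives
\begin{gather*}
m_V-m_{\tilde V}=\psi_n\tilde\psi_n(m_{V,n}-m_{\tilde V}),\\
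\psi_n(p_{n+1}+m_{V,n}p_n)=1=\tilde\psi_n(p_{n+1}+m_{\tilde V}p_n).
\end{gather*}
All these $m$ functions are bounded by $1/y$, and $\Im(p_{n+1}/p_n)\ge y$. Hence $|\psi_n/\tilde\psi_n|\le1+2y^{-2}$ and $|m_V-m_{\tilde V}|\le6y^{-3}e^{-2n\gamma}$. The same holds for $V'$, which proves (\ref{tail}). Next, $|\psi_j|\le1/y$ and the difference equation give $|\psi_j|^2\le C_Iy^{-2}(1+V_j^2)^{-1}$. Now (\ref{lip}) follows from (\ref{weyl}).
\end{proof}

The following is a version of the Deift-Simon inequality that is uniform in $n$ and $V$ and assumes nothing about the spectral type. The use of the function $2\cosh(\gamma+i\theta)$ comes from \cite{DS}; see also \cite{HR}.

\begin{Lemma}\label{Half}
If $|I|>2\sqrt2$, there are $y_0\in(0,1)$ and $c>\pi/2$ such that, for all $n$ and $V$,
\[
\int_I\min\{1,\gamma(x+iy_0)/y_0\}\,dx\ge c .
\]
\end{Lemma}
\begin{proof}
The function $H=2\cosh(\gamma+i\theta)$ is Herglotz and $H(z)/z\to1$ at infinity. So $\Im(H-z)\ge0$, and the Schwarz-Pick lemma gives $|H'-1|\le\Im H/y-1$. Hence $2\le\Re H'+\Im H/y$. On the line $y=y_0$ put $a=\gamma/y_0$ and $b=-\partial_x\theta$, so that $0<b\le a$ and $|\partial_x\gamma|\le a$. On $I'=\{x\in I:a\le1\}$ the last inequality for $H$ implies
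\[
c_0:=\frac{1-\sinh y_0}{\cosh y_0}\le(a+b)\sin\theta\le a-b+2b\sin\theta .
\]
Let $q=\int_I\min\{1,a\}$ and $q'=\int_{I'}b\le q$. Since $\theta$ is decreasing in $x$, the set $\theta(I')\subset(0,\pi)$ has measure $q'$, and so $\int_{I'}b\sin\theta\le2\sin(q'/2)$. Using $c_0\le1$ on $I\setminus I'$, we obtain
\[
c_0|I|\le q-q'+4\sin(q'/2).
\]
If $q\le2\pi/3$, the right side increases with $q'\in[0,q]$, so $c_0|I|\le4\sin(q/2)$. It suffices to choose $y_0$ with $c_0|I|>2\sqrt2$.
\end{proof}

For $d\in\N$, let $\mathcal R_d$ be the closure in total variation of the set of measures $g\mu_V|_I$. Here $V$ is arbitrary, and $g$ is a real polynomial of degree at most $d$ with coefficients in $[-d,d]$.

\begin{Proposition}\label{Count}
Let $|I|>2\sqrt2$, let $\nu$ be a finite measure on $I$, and let $d,k\in\N$. There are real $\varphi\in C^\infty(I)$ of arbitrarily small $C^k$ norm with $\nu+\varphi\,dx\notin\mathcal R_d$.
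\end{Proposition}
\begin{proof}
The integrand in Lemma \ref{Half} has Lipschitz constant at most $1/y_0$, so it can be approximated from below by step functions from a fixed finite family. We thus find $\kappa>0$, a partition of $I$ into intervals $I_1,\dots,I_L$ of equal length, a number $h$ slightly less than that length, and a finite set $\Pi\subset[0,1]^L$ with two properties. Each $p\in\Pi$ satisfies $h\sum p_l\ge(1+2\kappa)\pi/2$. For every $n$ and $V$, some $p\in\Pi$ satisfies
\begin{equation}\label{profile}
\gamma(x+iy)\ge(1+\kappa)p_l\,y,\qquad x\in I_l,\quad0<y\le y_0,\quad 1\le l\le L .
\end{equation}
Choose smooth real $\chi_l$, supported in the interior of $I_l$, with $\sum_{j\in\Z}\chi_l(x+jh)^2=1$. The functions
\[
\sqrt{2/h}\,\chi_l(x)\cos(2\pi jx/h),\quad\sqrt{2/h}\,\chi_l(x)\sin(2\pi jx/h),\quad1\le j\le nh/\pi,
\]
form an orthonormal system $\mathcal F$ with $O(n)$ members. Let $\mathcal F_p$ consist of those with $j\le p_lnh/\pi$. For large $n$ it has at least $(1+\kappa)n$ members.

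We use the Helffer-Sj\"ostrand formula \cite{Dav},
\[
\int f\,d\mu=\frac1\pi\iint\bar\partial\tilde f(z)\,m_\mu(z)\,dx\,dy,
\]
where $\tilde f$ is a compactly supported almost analytic extension of $f$. Fix a large integer $B$; constants below are independent of $n$, $V$ and $g$. Let $V^\circ=(V_1,\dots,V_n,0,0,\dots)$, let $p$ satisfy (\ref{profile}), and let $f\in\mathcal F_p$. Then $gf$ is a combination of the functions $g\chi_le^{\pm i\tau x}$ with $0<\tau\le2p_ln$. Extend $g$ and the exponentials analytically. Extend $\chi_l$ with support in $I_l\times[-y_0,y_0]$ and $\bar\partial\tilde\chi_l=O(|y|^{B+3})$. By (\ref{tail}) and (\ref{profile}),
\[
\Big|\int gf\,d(\mu_V-\mu_{V^\circ})\Big|\le C\int_0^{y_0}y^Be^{-2\kappa p_lny}\,dy\le Cn^{-B}.
\]
Now round each $\arctan V_j^\circ$ toward zero to a multiple of $n^{-B-4}$, which gives a potential $V'$. Round the coefficients of $g$ to multiples of $n^{-B}$, which gives a polynomial $g_1$. The function $gf$ also has an extension whose $\bar\partial$ derivative is $O(\|gf\|_{C^3}y^2)=O(n^3y^2)$. Together with (\ref{lip}), this yields
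\begin{equation}\label{net}
\Big|\int gf\,d\mu_V-\int g_1f\,d\mu_{V'}\Big|\le Cn^{-B},\qquad f\in\mathcal F_p .
\end{equation}
There are at most $Cn^{B(d+1)}(4n^{B+4})^n$ triples $(p,V',g_1)$.

Let $\varphi=\sum_{f\in\mathcal F}t_ff$, with the $t_f$ independent and uniformly distributed in $[-n^{-k-2},n^{-k-2}]$. Then $\|\varphi\|_{C^k}=O(1/n)$ and $\int f\varphi\,dx=t_f$. Suppose that $\nu+\varphi\,dx\in\mathcal R_d$. By (\ref{net}) there is a triple such that every $t_f$ with $f\in\mathcal F_p$ lies in an interval of length $Cn^{-B}$ determined by that triple, $f$ and $\nu$. The probability of this is at most
\[
Cn^{B(d+1)}\big(4n^{B+4}\big)^n\big(Cn^{k+2-B}\big)^{(1+\kappa)n}.
\]
If $\kappa B>4+(1+\kappa)(k+2)$, this tends to zero as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(b)]
The union of the closed sets $\mathcal R_d$ contains $\mathcal S(I)$ and all $\mu_{V,f}|_I$ with finitely supported $f$. By Proposition \ref{Count}, each set $\{w:w\,dx\in\mathcal R_d\}$ is closed and nowhere dense in $C^\infty(I)$. Baire's theorem gives the second claim.

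The measures that dominate a positive multiple of Lebesgue measure are dense in $\mathcal P(I)$. Apply Proposition \ref{Count}, with $2d$ in place of $d$, to such a measure and normalize the result. This produces arbitrarily close probability measures outside $\mathcal R_d$. So $\mathcal R_d\cap\mathcal P(I)$ is nowhere dense, and the first claim follows.
\end{proof}

\appendix
\section{Proof of Proposition \ref{Toda}}
Write $(\xi-\xi^{-1})h=\sum_{j\ge1}q_j(\xi^j-\xi^{-j})$ and put $q=\sum_{j\ge1}q_j(\xi^j+\xi^{-j})$. Then $q\in\cA$ and $\|q\|\le C$.

Assume first that $h$, and hence $q$, is a polynomial in $u$. Let $Q=q(J)$, and let $B$ be the antisymmetric band matrix $B_{nj}=\operatorname{sgn}(j-n)Q_{nj}$. The Toda equation $\dot J=BJ-JB$ reads
\begin{equation}\label{toda}
\dot a_n=a_n(Q_{n+1,n+1}-Q_{nn}),\qquad\dot b_n=2(a_nQ_{n,n+1}-a_{n-1}Q_{n-1,n}).
\end{equation}
It has a global solution $J(t)$, unitarily equivalent to $J(0)=J$ \cite[Chapter 12]{Teschl}.

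For $u\in\C^+$, a Weyl solution of $J$ decays exponentially at one end and grows at most exponentially at the other. A bounded band matrix acts boundedly on the corresponding weighted space, so we can solve $\dot y=By$ in that space with the Weyl solution as initial value. The sequence $(J(t)-u)y(t)$ solves the same equation and vanishes initially. Hence $y(t)$ is a Weyl solution of $J(t)$.

Let $K=(q(J)-q(u))(J-u)^{-1}$, a polynomial in $J$ and $u$. If $Jy=uy$ and $\tilde y_j=\operatorname{sgn}(j-n)y_j$, then $(By)_n=(K(J-u)\tilde y)_n$, that is,
\[
(By)_n=K_{nn}(a_ny_{n+1}-a_{n-1}y_{n-1})+(a_{n-1}K_{n,n-1}-a_nK_{n,n+1})y_n .
\]
Use this for $n=0,1$. Eliminate $y_{-1}$ and $y_2$ by the difference equation, and $K_{0,-1}$ and $K_{12}$ by the diagonal entries of $K(J-u)=Q-q(u)$. With (\ref{toda}) we find $\dot\Psi_0=Z(q,J)\Psi_0$, where
\[
Z(q,J)=\begin{pmatrix}q(u)-Q_{11}+2a_0K_{01}&2K_{11}\\-2a_0^2K_{00}&-q(u)+Q_{11}-2a_0K_{01}\end{pmatrix}.
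\]
So $m_\pm(J(t))=U(t)\cdot m_\pm(J)$, where $U\in SL(2,\cA)$ solves $\dot U=Z(q,J(t))U$ with $U(0)=1$.

Fix a contour in $\Omega$ that surrounds $[-2-\epsilon,2+\epsilon]$ for all small $\epsilon$. Then
\[
Q=\oint q(\zeta)(\zeta-J)^{-1}\frac{d\zeta}{2\pi i},\qquad
K=\oint\frac{q(\zeta)-q(u)}{\zeta-u}(\zeta-J)^{-1}\frac{d\zeta}{2\pi i}.
\]
By (\ref{divdiff}), $Z(q,J)$, as a matrix over $\cA$, and the right side of (\ref{toda}) are Lipschitz functions of $(q,J)$ for $\|q\|\le C$ and $\|J\|\le2+\epsilon$. Polynomials are dense in $\cA$. By Gronwall's inequality, $J(t)$ and $U(t)$ therefore extend to all $q\in\cA$, together with the identities $\|J(t)\|=\|J\|$ and $m_\pm(J(t))=U(t)\cdot m_\pm(J)$. Coefficientwise convergence of $h$ implies locally uniform convergence of $q$ in $\Omega$, so the same formulas give the asserted continuity.

Since $U(t)$ is real on $(-2,2)$, we have $r_{J(t)}=r_J$ there, and $J(t)\in\cJ_\epsilon$. For $J_{\rm free}$, the matrix $B$ multiplies the solution $\xi^n$ by $(\xi-\xi^{-1})h$, which means that $Z(q,J_{\rm free})=hN$. Lemma \ref{Stable} now gives $Z(q,J(t))=hN+O(\sqrt\epsilon)$, and so $U(1)=e^{hN}+O(\sqrt\epsilon)$. Finally, let $J^h$ have the coefficients $a_{n+2}(1),b_{n+2}(1)$, and put
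\[
L=T(a_2(1),b_2(1);u)\,T(a_1(1),b_1(1);u)\,U(1).
\]
The first two factors equal $F+O(\sqrt\epsilon)$, again by Lemma \ref{Stable}. This completes the proof. \qed

\end{document}
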